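\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\Fbar}{\bar F}
\newcommand{\FKM}{\bar F^{KM}}
\newcommand{\mh}{\widehat m}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dc}{d^{\circ}}

\begin{document}

\begin{center}
{\Large\sc The Buckley--James lasso in high dimension:\\[1mm] error bounds and global convergence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
The Buckley--James method fits a linear model to censored responses by alternating Kaplan--Meier imputation and least squares. Its penalized versions are applied with far more covariates than observations, but the available theory concerns a fixed dimension or a neighbourhood of the true parameter. We treat $p$ covariates, $s$ of them active, with log-concave errors and censoring that may depend on the covariates. We prove that every solution of the Buckley--James lasso equation with bounded norm and bounded fitted values has error of order $\sqrt{s\log p/n}$, up to powers of $\log n$. A relaxed form of the usual iteration reaches this accuracy at a geometric rate from any starting point. The Kaplan--Meier estimator is neither trimmed nor smoothed, and no preliminary estimator is used. Two examples show that the shape condition on the errors and the relaxation cannot be omitted, even with one covariate.

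\medskip
\noindent{\it AMS Classification.} Primary 62N02; Secondary 62J07.\\
{\it Keywords and phrases.} Accelerated failure time model. Random censoring. Kaplan--Meier mean excess. Sparsity.

\section{Introduction}\label{intro}

Since Buckley and James (1979), the standard way to adapt least squares to censored data has been to impute the censored responses. Consider $n\geq3$ independent observations $(Z_i,\delta_i,X_i)$, where $X_i\in\bR^p$ and
\[
T_i=\beta'X_i+\varepsilon_i,\qquad Z_i=\min(T_i,C_i),\qquad \delta_i=\bI_{T_i\leq C_i}.
\]
The triples $(\varepsilon_i,X_i,C_i)$ are identically distributed, $C_i\in(-\infty,\infty]$, and $\varepsilon_i$ is independent of $(X_i,C_i)$. Usually $T_i$ is the logarithm of a lifetime. The distribution function $F$ of the error is unknown and absorbs the intercept. We write $\Fbar=1-F$. The vector $\beta$ has at most $s\geq1$ non-zero coordinates.

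In fixed dimension, James and Smith (1984) studied consistency. Ritov (1990) and Lai and Ying (1991) obtained asymptotic normality after truncating or down-weighting the upper tail of the residuals; see also Kong and Yu (2007). The iteration may fail to converge (Currie, 1996). Jin, Lin and Ying (2006) stressed that, the theory being local, it is unclear whether its limit is consistent even when it exists. They therefore started it from a consistent rank estimator.

Penalized and boosted versions were proposed for $p>n$ by Wang, Nan, Zhu and Beer (2008), Wang and Wang (2010) and Soret et al.\ (2018). The theory of Johnson, Lin and Zeng (2008) and Johnson (2009) is for fixed $p$, and Li, Dicker and Zhao (2014) impute at a preliminary consistent estimator. Other methods exist for this model, based on Kaplan--Meier weights (Huang, Ma and Xie, 2006) or on the convex Gehan criterion (Suder and Molstad, 2022). For the penalized Buckley--James estimator itself we know of no error bound when $p\gg n$, and of no guarantee for the iteration from an arbitrary start.

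In this paper we provide both. We write $\|\cdot\|$ for the Euclidean norm and make the following assumptions, for some $K\geq1$.
\begin{itemize}
\item[(A1)] The error has a log-concave density $f$.
\item[(A2)] $\|X\|_\infty\leq K$, and $\bE\exp\{(v'X)^2/K^2\}\leq2$ for every unit vector $v$.
\item[(A3)] There are $t_0<t_1$ with $F(t_0)>0$ and $F(t_1)<1$ such that the event $\cE=\{C-\beta'X>t_1\}$ has probability at least $1/K$, and all eigenvalues of $\mathrm{Cov}(X\,|\,\cE)$ are at least $1/K$.
\end{itemize}
Condition (A1) covers the log-normal, log-logistic and Weibull regression models. We only use three of its consequences: $f$ is bounded, the tails are at most exponential, and the hazard $h=f/\Fbar$ is non-decreasing on $\{\Fbar>0\}$. Condition (A3) is the only restriction on the censoring, which may be heavy and may have atoms.

We now define the estimators. For $b\in\bR^p$ let $e_i(b)=Z_i-b'X_i$ and $e^*(b)=\max_ie_i(b)$. Let $\FKM_b$ be the Kaplan--Meier survival function of the pairs $(e_i(b),\delta_i)$, set to $0$ from $e^*(b)$ on, as is customary. Its mean excess function is
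\begin{equation}\label{defm}
\mh_b(t)=\int_t^\infty\frac{\FKM_b(x)}{\FKM_b(t)}\,dx\quad\mbox{for }t<e^*(b),\qquad \mh_b(t)=0\quad\mbox{otherwise}.
\end{equation}
With $\bar X=n^{-1}\sum_iX_i$, the imputed residuals and the Buckley--James estimating function are
\[
\widehat e_i(b)=e_i(b)+(1-\delta_i)\,\mh_b(e_i(b)),\qquad \xi_n(b)=\sum_{i=1}^n(X_i-\bar X)\,\widehat e_i(b).
\]
As is common for non-convex problems (Loh and Wainwright, 2015), we impose a convex side constraint,
\[
\cB=\{b:\ \|b\|\leq R,\ \max_i|b'X_i|\leq R\},\qquad\mbox{where } R\geq\max\{1,\,2K\|\beta\|\sqrt{\log n}\}.
\]
Given a penalty $\lambda$, a relaxation parameter $\eta\in(0,1]$ and $b_0\in\cB$, the iteration is
\begin{equation}\label{algo}
b_{m+1}\in\mathop{\rm argmin}_{b\in\cB}\Big\{\frac1{2n}\sum_{i=1}^n\big(\eta\,\widehat e_i(b_m)-(b-b_m)'(X_i-\bar X)\big)^2+\eta\lambda\|b\|_1\Big\}.
\end{equation}
For $\eta=1$ this is the usual step: impute, then run the lasso. For $\eta<1$ the imputed responses are first averaged with the current fitted values. For every $\eta$, a fixed point $\widehat\beta\in\cB$ satisfies
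\begin{equation}\label{equation}
g'(b-\widehat\beta)\leq\lambda(\|b\|_1-\|\widehat\beta\|_1)\quad\mbox{for all }b\in\cB,
\end{equation}
with $g=\xi_n(\widehat\beta)/n$. Since $\xi_n$ is discontinuous, we call $\widehat\beta\in\cB$ a {\it solution} if (\ref{equation}) holds for some $g$ in the convex hull of the limits of sequences $\xi_n(b_j)/n$ with $b_j\to\widehat\beta$. This includes fixed points and zero crossings.

Our problem has a link with extreme value theory. Evaluated at a high order statistic, (\ref{defm}) is the tail index estimator of Worms and Worms (2014) for the data $\exp e_i(b)$. Beirlant, Worms and Worms (2018) analysed a Box--Cox family built on this statistic. They wrote the Kaplan--Meier quantities as sums over ranks, in which the $j$th largest observation has weight of order $1/j$, and then inverted the order of summation. This lets the largest observations be kept. A similar computation appears here for a different question, the effect of reordering the residuals. It gives a deterministic stability bound (Lemma \ref{lem-ranks}) in which the whole upper tail costs only $\sum_j1/j$. That bound allows us to discretize the discontinuous function $\xi_n$ over $\ell_1$-balls by Maurey's method (Pisier, 1981).

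Section \ref{Results} contains the results and Section \ref{Proofs} the main line of the proof. Section \ref{Examples} gives the two examples. The technical arguments are collected in the Appendix.

\section{Results}\label{Results}

The letters $c$ and $A$ denote small and large positive constants which depend only on $f$, $K$, $t_0$ and $t_1$, and may change from one statement or line to the next. We write $x\lesssim y$ for $x\leq Ay$. Set
\[
\lambda_0=\sqrt{\frac{\log(np)}n},\qquad \ell=(R+\log n)\log^2n,\qquad \|v\|_n^2=\frac1n\sum_{i=1}^n\big(v'(X_i-\bar X)\big)^2,
\]
and $\cD=\{d\in\bR^p:\|d\|\leq3R,\ \max_i|d'X_i|\leq3R\}$. The main result says that $-\xi_n$ is strongly monotone and Lipschitz with respect to $\beta$, up to a tolerance which an $\ell_1$ penalty can absorb. It holds for all directions, sparse or not.

\begin{theo}\label{main}
Assume (A1)--(A3). With probability at least $1-1/n$, the following holds for all $d,v\in\cD$. If $g=\xi_n(\beta+d)/n$ and $\rho^2=\lambda_0(\|d\|_1+\|v\|_1+\lambda_0)$, then
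\begin{align}
-d'g&\geq c\,(\|d\|^2+\|d\|_n^2)-A\ell^2\rho^2,\label{mono}\\
|v'g|&\leq\tfrac c2\|d\|^2+A\ell^2(\|v\|_n^2+\rho^2),\label{lip}
\end{align}
with the same $c$ in both lines. Moreover,
\begin{equation}\label{norms}
\|v\|^2\leq A(\|v\|_n^2+\rho^2)\quad\mbox{whenever }\rho^2\log n\leq c.
\end{equation}
\end{theo}

The first consequence is that there are no spurious solutions.

\begin{cor}\label{cor-sol}
Assume (A1)--(A3) and $\lambda\geq A\ell^2\lambda_0$. Solutions of (\ref{equation}) exist, and with probability at least $1-2/n$ every solution satisfies
\[
\|\widehat\beta-\beta\|\lesssim\lambda\sqrt s,\qquad\|\widehat\beta-\beta\|_1\lesssim\lambda s .
\]
\end{cor}

The second is that this accuracy is reached from any starting point.

\begin{cor}\label{cor-algo}
Assume (A1)--(A3), $0<\eta\leq c/\ell^2$ and $\lambda\geq A\lambda_0/\eta$. With probability at least $1-2/n$, every sequence (\ref{algo}) satisfies, for all $m\geq0$,
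\[
\Phi_m\leq(1-c\eta)^m\Phi_0+A\lambda^2s,\qquad\mbox{where }\ \Phi_m=\|b_m-\beta\|_n^2+\eta\lambda\|b_m-\beta\|_1 .
\]
If in addition $\lambda^2s\log n\leq c$, then on the same event $\|b_m-\beta\|\lesssim\lambda\sqrt s$ for all $m\geq A\eta^{-1}\log(npR)$.
\end{cor}

\begin{rmk}
If $\|\beta\|$ is bounded, one may take $R$ of order $\sqrt{\log n}$. The error is then of order $(\log n)^6\sqrt{s\log(np)/n}$, after a number of steps polynomial in $\log(np)$. Already without censoring, the minimax rate is $\sqrt{s\log(p/s)/n}$ (Raskutti, Wainwright and Yu, 2011). Our bounds are therefore optimal up to powers of $\log n$. We do not claim that these powers are needed.
\end{rmk}

\begin{rmk}\label{rmk-unpen}
Both corollaries remain true, with $s$ replaced by $p$, if the penalty terms are deleted from (\ref{algo}) and (\ref{equation}). The number $\lambda$ then only enters the bounds. In particular, for fixed $p$ all roots in $\cB$ of the original Buckley--James equation are consistent. Together with Section \ref{Examples}, this answers the question of Jin, Lin and Ying (2006): a limit of the iteration in $\cB$ is consistent under (A1)--(A3), but need not be without (A1). Those authors had noted the local role of a non-decreasing hazard.
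\end{rmk}

\begin{rmk}
The sequence $(b_m)$ itself may cycle. Corollary \ref{cor-algo} shows that any cycle lies within the statistical error of $\beta$. Statements of this form are familiar for the EM algorithm (Balakrishnan, Wainwright and Yu, 2017), where a good starting point is generally required.
\end{rmk}

\section{Proof of Theorem \ref{main}}\label{Proofs}

Subtracting $\beta'X_i$ from $T_i$, $C_i$ and $Z_i$, we assume throughout the proof that $\beta=0$. For $e,a\in\bR^n$ and given indicators $\delta_i$, let
\[
Y(t)=\#\{j:e_j\geq t\},\qquad \bar a(t)=\frac1{Y(t)}\sum_{j:\,e_j\geq t}a_j,\qquad
U(t;e,a)=\sum_{i=1}^n\delta_i\,(a_i-\bar a(e_i))\,\bI_{e_i\leq t}.
\]
This is the log-rank process with marks $a$. We write $U_{b,v}$ when $e=e(b)$ and $a_i=v'X_i$. For non-random $b$ and $v$ we put $\mu_{b,v}(t)=\bE U_{b,v}(t)$; when $b$ or $v$ is random, it is substituted after the expectation has been taken. The starting point is the identity
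\begin{equation}\label{identity}
v'\xi_n(b)=-\int\mh_b\,dU_{b,v},
\end{equation}
a form of which goes back to Ritov (1990). We shall never need $\mh_b$ to be close to a limit. Its variation and a lower bound are enough.

\subsection{Further notation and preliminary facts}\label{sub-prelim}

$\bullet$ For an integer $k\geq1$ let
\[
\cN_k=\{\lambda_0z:\ z\in\mathbb Z^p,\ \|z\|_1\leq k\},\qquad\rho_k=\sqrt k\,\lambda_0,\qquad\gamma_k=3K\rho_k\sqrt{\log n}.
\]
Then $\#\cN_k\leq(2p+1)^k\leq(np)^k$. We call $k$ {\it admissible} if $\rho_k^2\log n\leq c_1$, where $c_1$ is a small constant fixed in the Appendix. By Lemma \ref{lem-maurey}, every $d$ with $\|d\|_1\leq k\lambda_0$ has an approximant $\dc\in\cN_k$ such that
\begin{equation}\label{approx}
\|d-\dc\|\leq2\rho_k,\qquad\|d-\dc\|_n\leq2K\rho_k,\qquad\max_i|(d-\dc)'X_i|\leq\gamma_k .
\end{equation}

\noindent$\bullet$ We work on the event $\Omega$ of Lemma \ref{lem-event}, which has probability at least $1-1/n$. On $\Omega$ we have $\max_i|\varepsilon_i|\lesssim\log n$. Put $\tau=A_0(R+\log n)$ with $A_0$ a large constant. For $d\in\cD$, all uncensored residuals $e_i(d)$ then lie in $(-\tau,\tau)$, and $e^*(d)<\tau$.

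\medskip\noindent$\bullet$ By Lemma \ref{lem-identity}, $t+\mh_d(t)$ is non-decreasing. On $[-\tau,\tau]$ it takes values in $[-\tau,\tau]$, so $\mh_d$ is at most $2\tau$ and has variation at most $4\tau$ there. Since $\mh_d(\tau)=0$, Fubini's theorem gives, for every right-continuous $W$ of bounded variation,
\begin{equation}\label{parts}
\Big|\int_{(-\tau,\tau]}\mh_d\,dW\Big|\leq8\tau\sup_t|W(t)|,\qquad d\in\cD .
\end{equation}

\subsection{Bounds for the main terms and end of the proof}

By (\ref{identity}) and linearity in the marks, with all integrals over $(-\tau,\tau]$,
\begin{equation}\label{master}
-d'\xi_n(d)=\int\mh_d\,d\mu_{\dc,\dc}+\int\mh_d\,d(U_{d,\dc}-\mu_{\dc,\dc})+\int\mh_d\,dU_{d,d-\dc}=:D^{(1)}+D^{(2)}+D^{(3)}.
\end{equation}
The first proposition controls $D^{(2)}$ and $D^{(3)}$.

\begin{prop}\label{prop-noise}
On $\Omega$, let $k$ be admissible, let $\|d\|_1\leq k\lambda_0$, and let $\dc$ satisfy (\ref{approx}).
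\begin{itemize}
\item[$(a)$] For $v\in\cN_k$, \ $\sup_t|U_{d,v}(t)-\mu_{\dc,v}(t)|\lesssim n\|v\|\rho_k\log^2n$.
\item[$(b)$] For $\|v\|_1\leq k\lambda_0$, \ $\sup_t|U_{d,v}(t)|\lesssim n(\|v\|+\rho_k)(\|d\|+\rho_k)\log^2n$.
\item[$(c)$] For $\|v\|_1\leq k\lambda_0$, \ $\|v\|\lesssim\|v\|_n+\rho_k$ and $\|v\|_n\lesssim\|v\|+\rho_k$.
\end{itemize}
\end{prop}

The second one shows that $D^{(1)}$ is the main term. It is the only place where the monotonicity of the hazard is used.

\begin{prop}\label{prop-drift}
In the setting of Proposition \ref{prop-noise}, if $d\in\cD$ then $D^{(1)}\geq cn\|\dc\|^2$.
\end{prop}

Now let $d,v\in\cD$, and let $k$ be the smallest positive integer with $k\lambda_0\geq\|d\|_1+\|v\|_1$. Then $\rho_k^2\leq\rho^2\leq2\rho_k^2$.

Suppose first that $k$ is not admissible. Then $\ell^2\rho^2\geq c\tau^2$. By (\ref{identity}), $|v'g|$ and $|d'g|$ are at most $2\tau\cdot6R$. Also $\|d\|$ and $\|d\|_n$ are at most $3R$. So (\ref{mono}) and (\ref{lip}) hold if $A$ is large, and (\ref{norms}) is void if $c\leq c_1$.

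Suppose next that $k$ is admissible. We apply (\ref{parts}), part $(a)$ with the vector $\dc$, and part $(b)$ with the vector $(d-\dc)/2$. This gives
\[
|D^{(2)}|+|D^{(3)}|\lesssim n\ell\rho_k(\|d\|+\rho_k).
\]
Since $\|\dc\|^2\geq\|d\|^2/2-4\rho_k^2$, Proposition \ref{prop-drift} and Young's inequality yield $-d'g\geq c\|d\|^2-A\ell^2\rho^2$. With part $(c)$ this is (\ref{mono}). Next, (\ref{identity}), (\ref{parts}) and part $(b)$ give $|v'g|\lesssim\ell(\|v\|+\rho)(\|d\|+\rho)$. Young's inequality and part $(c)$ turn this into (\ref{lip}). Finally, (\ref{norms}) is contained in part $(c)$. \hfill$\Box$

\section{Two examples}\label{Examples}

In both examples $p=1$ and $\beta=0$, and (A2) and (A3) hold. We consider the original iteration $b_{m+1}=G_n(b_m)$, where $G_n(b)$ is the least squares slope of the imputed responses $bX_i+\widehat e_i(b)$.

\medskip\noindent{\it Without (A1), the iteration can converge to a wrong value.}
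Let $X$ be uniform on $\{-3,1,2\}$, so that $\bE X=0$ and $\bE X^2=14/3$. Let $C=-1$ if $X=1$ and $C=\infty$ otherwise. Let $\varepsilon=\zeta+140B$, where $B$ is Bernoulli$(1/2)$ and $\zeta$ is independent of $B$, with a smooth symmetric density on $[-0.1,0.1]$. All censored residuals equal $-1-b$, and each is replaced by the average of the residuals above it.

For $b\in[1.2,100]$ these residuals are those with $X=-3$ and those with $(X,B)=(2,1)$. For $b\in[-6,-4]$ they are those with $X=2$ and those with $(X,B)=(-3,1)$. The imputed response tends to $(280+7b)/3$ in the first case and to $(280+2b)/3$ in the second. Hence $G_n$ is affine on each interval, and its coefficients converge almost surely to those of
\[
G(b)=\frac{10+b}6\quad\mbox{on }[1.2,100],\qquad G(b)=\frac{35+b}{21}\quad\mbox{on }[-6,-4].
\]
The naive least squares slope of $Z$ on $X$ tends to $-71/14\in(-6,-4)$, and $G(-71/14)\approx1.43$. The map $G$ contracts $[1.2,100]$ into its interior and has fixed point $2$. So, with probability tending to one, the iteration started at the naive slope converges to an exact root of $\xi_n$, and this root tends to $2\neq\beta$. The same root attracts the relaxed iteration for every $\eta$.

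\medskip\noindent{\it Without relaxation, the iteration can diverge under (A1).}
Let $\varepsilon$ be uniform on $[-1,1]$ and $C=0$. Let $X$ be symmetric, with $\bP(|X|=21)=\theta$ and $\bP(|X|=1)=1-\theta$. For $b\geq2$ the four groups of residuals are disjoint and their order does not depend on $b$. Each $\widehat e_i(b)$ is thus an average of the $Z_j-bX_j$ with weights free of $b$, and $|Z_j|\leq1$. So $G_n(b)=\alpha_nb+\alpha_n'$, with $|\alpha_n'|\leq\sum_i|X_i-\bar X|/\sum_i(X_i-\bar X)^2$.

Let $n\to\infty$ and then $\theta\to0$. The bound on $|\alpha'_n|$ tends to $1$. Half of the group $X=-1$ is censored, and its mass moves to the group $X=-21$. The mean of $X_j$ under the weights is therefore $-11$ for the group $X=-1$, and $(1-11)/2=-5$ for the group $X=1$. The coefficients of $b$ in the mean imputed responses of these two groups are $10$ and $6$, so $\alpha_n$ tends to $-2$. The case $b\leq-2$ is symmetric. Hence, for a small fixed $\theta$ and with probability tending to one,
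\[
|G_n(b)|\geq1.9|b|-1.1\geq1.35|b|\quad\mbox{for all }|b|\geq2 .
\]

\section{Appendix}

\subsection{Auxiliary lemmas}

\begin{lem}\label{lem-identity}
For every $b$, identity (\ref{identity}) holds, the function $t+\mh_b(t)$ is non-decreasing, and
\[
\frac1n\sum_{i=1}^n(e_i(b)-t)_+\leq\mh_b(t)\leq(e^*(b)-t)_+ .
\]
\end{lem}

\begin{lem}\label{lem-ranks}
The following bounds are deterministic, uniform in $t$, and allow ties.
\begin{itemize}
\item[$(a)$] $|U(t;e,a)|\lesssim\log n\,\sum_i|a_i|$.
\item[$(b)$] If one triple $(e_i,\delta_i,a_i)$ is changed, and all marks are bounded by $B$ before and after, then $U(t;e,a)$ changes by at most $AB\log n$.
\item[$(c)$] Suppose that $\|a\|_\infty\leq B$ and $\|e-\tilde e\|_\infty\leq\gamma$, and that each closed interval of length $\gamma$ contains at most $N$ uncensored $e_i$. Then $|U(t;e,a)-U(t;\tilde e,a)|\lesssim BN\log n$.
\end{itemize}
\end{lem}

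\begin{lem}\label{lem-maurey}
Fix the sample and let $\|d\|_1\leq k\lambda_0$. There is a random element $\dc$ of $\cN_k$ with mean $d$ and mean squared distance to $d$ at most $\rho_k^2$. It satisfies (\ref{approx}) with positive probability.
\end{lem}

\begin{lem}\label{lem-smallball}
For $b\neq0$ let $\nu_b=\bE(b'X\,|\,\cE)$. Then $|\nu_b|\lesssim\|b\|$. For suitable constants $c_2$ and $A_2$, each of the events
\[
\cE_b^-=\cE\cap\{b'X\leq\nu_b\},\qquad\cE_b^+=\cE\cap\{\nu_b+c_2\|b\|\leq b'X\leq\nu_b+A_2\|b\|\}
\]
has probability at least $c_2$.
\end{lem}

For the last lemma, let $B_v=2K\|v\|\sqrt{\log n}$. Let $\tilde U_{b,v}$ be $U_{b,v}$ with the marks $v'X_i$ clipped to $[-B_v,B_v]$, and let $x_k=A_1k\log(np)=A_1n\rho_k^2$ with $A_1$ a large constant.

\begin{lem}\label{lem-event}
If $c_1$ is small enough, there is an event $\Omega$ of probability at least $1-1/n$ on which $\max_i|\varepsilon_i|\lesssim\log n$ and, for all admissible $k$ and all $b,v\in\cN_k$:
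\begin{itemize}
\item[$(i)$] $\#\{i:|v'X_i|>B_v\}\leq x_k$ \ and \ $\sum_i(|v'X_i|-B_v)_+\leq K\|v\|x_k$;
\item[$(ii)$] for every $\gamma\geq0$, each interval of length $\gamma$ contains at most $A(n\gamma+x_k)$ uncensored $e_i(b)$;
\item[$(iii)$] $\sup_t|\tilde U_{b,v}(t)-\mu_{b,v}(t)|\lesssim n\rho_kB_v\log n$;
\item[$(iv)$] if $b\neq0$, at least $cn$ individuals satisfy both $\cE_b^-$ and $\varepsilon>t_1$;
\item[$(v)$] $c\|v\|\leq\|v\|_n\leq A\|v\|$.
\end{itemize}
\end{lem}

We also take $c_1$ so small that $\rho_k\leq1$ and $\gamma_k\leq(t_1-t_0)/2$ for admissible $k$. In particular $x_k\lesssim n\rho_k$.

Finally we record a formula for the mean. Fix $b$ and $v$, and write
\[
u=b'X,\qquad a=v'X,\qquad\omega=\bI_{C\geq t+u}.
\]
A star marks the same quantities for an independent copy of $(X,C)$. Let $y(t)=\bE[\omega\Fbar(t+u)]$ be the probability of being at risk at $t$. The mean mark of an individual at risk is $\alpha(t)=\bE[a\omega\Fbar(t+u)]/y(t)$.

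Suppose that an individual with mark $a$ has an uncensored residual equal to $t$. The number $N$ of others at risk is binomial $(n-1,y(t))$, and $a-\bar a(t)$ has conditional mean $(a-\alpha(t))N/(N+1)$. Put $\pi(t)=\bE[N/(N+1)]$, and note that $\pi(t)\geq\bP(N\geq1)/2\geq y(t)/2$. Then $\mu_{b,v}$ has density $n\pi(t)\bE[\omega f(t+u)(a-\alpha(t))]$. By symmetrization this density equals
\begin{equation}\label{mean}
\frac{n\pi(t)}{2y(t)}\,\bE\Big[\omega\omega^*(a-a^*)\big\{f(t+u)\Fbar(t+u^*)-f(t+u^*)\Fbar(t+u)\big\}\Big],
\end{equation}
read as $0$ when $y(t)=0$. In particular $\mu_{0,v}=0$.

\subsection{Proof of Proposition \ref{prop-noise}}

Let $v\in\cN_k$. By Lemma \ref{lem-ranks}$(a)$ and property $(i)$,
\begin{equation}\label{clip}
\sup_t|U_{d,v}-\tilde U_{d,v}|\lesssim\|v\|x_k\log n .
\end{equation}
By (\ref{approx}), property $(ii)$ at $b=\dc$ and Lemma \ref{lem-ranks}$(c)$,
\begin{equation}\label{move}
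\sup_t|\tilde U_{d,v}-\tilde U_{\dc,v}|\lesssim B_v(n\gamma_k+x_k)\log n .
\end{equation}
Both bounds are at most $An\|v\|\rho_k\log^2n$. Adding $(iii)$ at $b=\dc$ proves part $(a)$.

For part $(b)$, again take $v\in\cN_k$ first, and compare $\tilde U_{\dc,v}$ with $\tilde U_{0,v}$. By $(i)$, at most $x_k$ individuals have $|\dc{}'X_i|>B_{\dc}$. Resetting their residuals from $e_i(\dc)$ to $e_i(0)$ changes the process by at most $Ax_kB_v\log n$, by Lemma \ref{lem-ranks}$(b)$. All residuals are now within $B_{\dc}$ of the $e_i(0)$. Lemma \ref{lem-ranks}$(c)$ and $(ii)$ at $b=0$ therefore give
\[
\sup_t|\tilde U_{\dc,v}-\tilde U_{0,v}|\lesssim B_v(nB_{\dc}+x_k)\log n .
\]
Since $\mu_{0,v}=0$, property $(iii)$ bounds $\tilde U_{0,v}$. Together with (\ref{clip}) and (\ref{move}), this yields
\[
\sup_t|U_{d,v}(t)|\lesssim n\|v\|(\|d\|+\rho_k)\log^2n,\qquad v\in\cN_k .
\]
For a general $v$ with $\|v\|_1\leq k\lambda_0$, take the random $v^\circ$ of Lemma \ref{lem-maurey}. As $U_{d,v}$ is linear in $v$, it is the mean of $U_{d,v^\circ}$. The mean of $\|v^\circ\|$ is at most $\|v\|+\rho_k$, and part $(b)$ follows.

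Part $(c)$ follows from $(v)$ and from (\ref{approx}) applied to $v$. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop-drift}}

Write $b=\dc$ and $\sigma=\|b\|$. We may assume that $\sigma>0$, and we have $\sigma\lesssim R$. We use (\ref{mean}) with $v=b$, so that $a=u$. Where both survival probabilities are positive, the braces equal
\[
\Fbar(t+u)\Fbar(t+u^*)\{h(t+u)-h(t+u^*)\},
\]
and elsewhere they vanish for almost every $t$. By (A1) the integrand in (\ref{mean}) is non-negative. We may therefore bound $D^{(1)}$ from below by keeping only a part of it. In what follows $\mh_d$ is held fixed.

Since $F(t_0)>0$ and $h$ is non-decreasing, $J=\int_{t_0-1}^{t_0}h$ is positive. Since $h(-\infty)=0$, we can fix $t_2<t_0$ with $h(t_2)\leq J/2$. We keep the part on which the first individual is in $\cE_b^+$, the second is in $\cE_b^-$, and $t+u\in[t_2,t_0]$. On this part:
\begin{itemize}
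\item $\omega=\omega^*=1$, and both survival probabilities are at least $\Fbar(t_0)$;
\item $u-u^*\geq c_2\sigma$;
\item $|t|<\tau$ if $A_0$ is large, because $|u|\lesssim\sigma\lesssim R$.
\end{itemize}

Next we bound $\mh_d(t)$ from below on this part. By $(iv)$, at least $cn$ individuals have $Z_i>t_1$ and $b'X_i\leq\nu_b$. For them $e_i(d)\geq t_1-\nu_b-\gamma_k$, whereas $t\leq t_0-\nu_b-c_2\sigma$. Hence $e_i(d)-t\geq(t_1-t_0)/2+c_2\sigma$, and Lemma \ref{lem-identity} gives $\mh_d(t)\geq c(1+\sigma)$.

Finally let $\Delta=\min(c_2\sigma,1)$. By monotonicity, $h(t+u^*)\leq h(t+u-\Delta)$, and
\[
\int_{t_2}^{t_0}\{h(x)-h(x-\Delta)\}\,dx=\int_{t_0-\Delta}^{t_0}h-\int_{t_2-\Delta}^{t_2}h\geq\Delta\,(J-h(t_2))\geq\Delta J/2 .
\]
Using $\pi/(2y)\geq1/4$ and Lemma \ref{lem-smallball}, we conclude that
\[
D^{(1)}\geq cn\,\sigma(1+\sigma)\min(\sigma,1)\geq cn\sigma^2 .\eqno\Box
\]

\subsection{Proofs of Corollaries \ref{cor-sol} and \ref{cor-algo}}

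We return to a general $\beta$. By (A2), $\bP(|\beta'X|>R)\leq2n^{-4}$. So with probability at least $1-2/n$ we have $\beta\in\cB$ and the conclusions of Theorem \ref{main} hold. Differences of points of $\cB$ lie in the interior of $\cD$. By sparsity, for every $d$,
\begin{equation}\label{cone}
\|\beta\|_1-\|\beta+d\|_1\leq2\sqrt s\,\|d\|-\|d\|_1 .
\end{equation}

\noindent{\it Corollary \ref{cor-sol}.} Let $\Xi(b)$ be the convex hull of the limits of $\xi_n/n$ at $b$. Since $\xi_n$ is locally bounded, $\Xi$ is upper semicontinuous with non-empty compact convex values. Let $P(z)$ be the minimizer of $\frac12\|b-z\|^2+\lambda\|b\|_1$ over $\cB$; the map $P$ is continuous. Apply Kakutani's theorem to $(b,g)\mapsto\{P(b+g)\}\times\Xi(b)$ on the product of $\cB$ and a large ball. A fixed point gives a solution.

Let $\widehat\beta=\beta+d$ be any solution. Inequality (\ref{mono}), with $v=0$, passes to limits and convex combinations, so it holds for all $g\in\Xi(\widehat\beta)$. Taking $b=\beta$ in (\ref{equation}) and using (\ref{cone}), we get
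\[
c\|d\|^2-\tfrac\lambda2(\|d\|_1+\lambda_0)\leq-d'g\leq\lambda(2\sqrt s\,\|d\|-\|d\|_1).
\]
Since $\lambda_0\leq\lambda$, this implies $c\|d\|^2+\lambda\|d\|_1\lesssim\lambda^2s$. \hfill$\Box$

\medskip\noindent{\it Corollary \ref{cor-algo}.} Put $d=b_m-\beta$, $d^+=b_{m+1}-\beta$, $w=d^+-d$ and $g=\xi_n(b_m)/n$. Let $\rho^2=\lambda_0(\|d\|_1+\|d^+\|_1+\lambda_0)$. Up to an additive constant, the criterion in (\ref{algo}) is
\[
\tfrac12\|b-b_m\|_n^2-\eta\,g'(b-b_m)+\eta\lambda\|b\|_1 .
\]
Its optimality condition at $b_{m+1}$ in the direction of $\beta$, combined with (\ref{cone}), gives
\begin{equation}\label{step}
\tfrac12\big(\|d^+\|_n^2-\|d\|_n^2+\|w\|_n^2\big)\leq\eta\big\{g'd+g'w+2\lambda\sqrt s\,\|d^+\|-\lambda\|d^+\|_1\big\}.
\end{equation}
By (\ref{mono}) and (\ref{lip}),
\[
g'd+g'w\leq-c\|d\|_n^2+A\ell^2(\|w\|_n^2+\rho^2).
\]
By (\ref{norms}) when $\rho^2\log n\leq c$, and by $\|d^+\|\leq2R$ otherwise, we have $\|d^+\|^2\lesssim\|d^+\|_n^2+\ell^2\rho^2$. Young's inequality then yields
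\[
2\lambda\sqrt s\,\|d^+\|\leq\tfrac c2\|d\|_n^2+A\ell^2(\|w\|_n^2+\rho^2)+A\lambda^2s .
\]
The conditions on $\eta$ and $\lambda$ ensure that $2A\eta\ell^2\leq1/2$ and $2A\ell^2\lambda_0\leq\lambda/4$. So the terms in $\|w\|_n^2$ can be dropped from (\ref{step}), and we obtain
\[
\|d^+\|_n^2+\tfrac32\eta\lambda\|d^+\|_1\leq(1-c\eta)\|d\|_n^2+\tfrac12\eta\lambda\|d\|_1+A\eta\lambda^2s .
\]
Since $c\eta\leq1/2$, this gives $\Phi_{m+1}\leq(1-c\eta)\Phi_m+A\eta\lambda^2s$. The first claim follows by induction.

For the second claim, note that $\Phi_0\lesssim R^2\sqrt p$ and $\lambda^2s\geq1/n$. Hence $\Phi_m\lesssim\lambda^2s$ for $m\geq A\eta^{-1}\log(npR)$. As $\lambda_0\leq\eta\lambda$, we then have $\lambda_0(\|b_m-\beta\|_1+\lambda_0)\lesssim\lambda^2s$. Inequality (\ref{norms}) completes the proof. \hfill$\Box$

\medskip
Without the penalty, use $0\leq2\sqrt p\,\|d\|-\|d\|_1$ in place of (\ref{cone}). Both proofs are then unchanged, which justifies Remark \ref{rmk-unpen}.

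\subsection{Proof of Lemma \ref{lem-identity}}

We drop $b$ from the notation. Let $\widehat\Lambda$ be the Nelson--Aalen measure, which gives mass $1/Y(e_j)$ to each uncensored $e_j$. On $(-\infty,e^*]$, the function $\varphi(t)=t+\mh(t)$ is constant between the atoms of $\widehat\Lambda$. At an atom, $\mh(t-)=(1-\widehat\Lambda\{t\})\mh(t)$. Hence, for $t\leq e^*$,
\[
\varphi(t)=\varphi(-\infty)+\sum_{j:\,e_j\leq t}\frac{\delta_j\,\mh(e_j)}{Y(e_j)} ,
\]
while $\varphi(t)=t$ for $t\geq e^*$. So $\varphi$ is non-decreasing.

We have $\widehat e_i=\varphi(e_i)-\delta_i\mh(e_i)$. Let $a_i=v'(X_i-\bar X)$; the centring does not affect $U$. Since $\sum_ia_i=0$, inverting the sums gives
\[
\sum_ia_i\widehat e_i=\sum_j\delta_j\mh(e_j)\bar a(e_j)-\sum_i\delta_i\mh(e_i)a_i ,
\]
which is (\ref{identity}). For $t\leq x<e^*$, the ratio in (\ref{defm}) is at most $1$ and at least $\FKM(x)\geq n^{-1}\#\{i:e_i>x\}$. Integrating over $x$ gives the two bounds on $\mh$. \hfill$\Box$

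\subsection{Proof of Lemma \ref{lem-ranks}}

Let $H_n=\sum_{j\leq n}1/j$. The $j$th largest uncensored residual has at least $j$ individuals at risk, so $\sum_i\delta_i/Y(e_i)\leq H_n$.

$(a)$ We have $|\bar a(e_i)|\leq\sum_j|a_j|/Y(e_i)$. Hence $|U|\leq(1+H_n)\sum_j|a_j|$.

$(b)$ The term of the modified individual changes by at most $4B$. Consider the $j$th largest of the other uncensored residuals. Its risk set contains at least $j$ unchanged individuals, so its mean mark changes by at most $2B/j$. The total is at most $(4+2H_n)B$.

$(c)$ At most $2N$ of the indicators $\delta_i\bI_{e_i\leq t}$ change, at a total cost of at most $4BN$. It remains to compare the mean marks.

The two risk sets of individual $i$, under $e$ and under $\tilde e$, both contain $\{j:e_j\geq e_i+2\gamma\}$. Both are contained in $\{j:e_j\geq e_i-2\gamma\}$. The uniform distributions on them are therefore at total variation distance at most $1-Y(e_i+2\gamma)/Y(e_i-2\gamma)$. Order the residuals as $e_{(1)}\geq\dots\geq e_{(n)}$. If $e_{(j)}\geq e_i-2\gamma$, then $j\leq Y(e_i-2\gamma)$. So the two means differ by at most
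\[
2B\,\frac{Y(e_i-2\gamma)-Y(e_i+2\gamma)}{Y(e_i-2\gamma)}\leq2B\sum_{j=1}^n\frac1j\,\bI_{|e_{(j)}-e_i|\leq2\gamma}.
\]
Summing over the uncensored $i$ and inverting the two sums, we obtain
\[
2B\sum_{j=1}^n\frac1j\,\#\{i:\ \delta_i=1,\ |e_i-e_{(j)}|\leq2\gamma\}\leq8BNH_n .\eqno\Box
\]

\subsection{Proofs of Lemmas \ref{lem-maurey} and \ref{lem-smallball}}

For Lemma \ref{lem-maurey}, let $\dc$ be the sum of $k$ independent random vectors. Each equals $\lambda_0\,\mathrm{sign}(d_j)$ times the $j$th basis vector with probability $|d_j|/(k\lambda_0)$, and $0$ with the remaining probability. Then $\dc\in\cN_k$ has mean $d$. The means of $\|\dc-d\|^2$ and $\|\dc-d\|_n^2$ are at most $\rho_k^2$ and $K^2\rho_k^2$. By Markov's inequality, each of the first two conditions in (\ref{approx}) fails with probability at most $1/4$. By Hoeffding's inequality, the third fails with probability at most $2n\exp\{-\gamma_k^2/(2K^2\rho_k^2)\}=2n^{-7/2}<1/4$.

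For Lemma \ref{lem-smallball}, the bound on $\nu_b$ follows from (A2) and $\bP(\cE)\geq1/K$. Given $\cE$, the variable $W=(b'X-\nu_b)/\|b\|$ is centred, with $\bE W^2\geq1/K$ and $\bE W^4\lesssim1$. Therefore
\[
\bE W_+=\bE W_-=\tfrac12\bE|W|\geq\tfrac12(\bE W^2)^{3/2}(\bE W^4)^{-1/2}\geq c .
\]
The Paley--Zygmund inequality, applied to $W_+$ and $W_-$, bounds $\bP(W\geq c)$ and $\bP(W\leq0)$ from below. Chebyshev's inequality allows us to add the restriction $W\leq A_2$. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem-event}}

By (A1), $\max_i|\varepsilon_i|\lesssim\log n$ with probability at least $1-1/(2n)$. We show that, for a fixed admissible $k$ and fixed $b,v\in\cN_k$, the five properties fail with probability at most $20n^2e^{-x_k}$. There are at most $(np)^{2k}$ such pairs. For $A_1$ large, the sum over all pairs and all $k$ is then below $1/(2n)$. The constant $c_1$ is chosen after $A_1$. We may assume $v\neq0$.

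$(i)$ Let $V=|v'X|/(K\|v\|)$. By (A2), $\bP(V>2\sqrt{\log n})\leq2n^{-4}$. On this event $V\leq V^2/2$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{mgf}
\bE\exp\{(V-2\sqrt{\log n})_+\}\leq1+2n^{-2}.
\end{equation}
Both the count and the sum divided by $K\|v\|$ thus have an exponential moment at most $2$. Each exceeds $x_k$ with probability at most $2e^{-x_k}$.

$(ii)$ The uncensored $e_i(b)$ are among the variables $\varepsilon_i-b'X_i$, which have a density bounded by $\|f\|_\infty$. Cut the line into $n$ cells of probability $1/n$ for their distribution. By Chernoff's bound, a given run of $j$ consecutive cells contains more than $2j+x_k$ of them with probability at most $e^{-x_k}$. There are at most $n^2$ runs. An interval of length $\gamma$ is covered by a run of at most $n\gamma\|f\|_\infty+2$ cells.

$(iii)$ We use the bounded differences inequality (McDiarmid, 1989). It states that a function of $n$ independent variables, each of which can change it by at most $L$, deviates from its mean by more than $L\sqrt{nx/2}$ with probability at most $2e^{-x}$. By Lemma \ref{lem-ranks}$(b)$ it applies to $\tilde U_{b,v}(t)$ with $L=AB_v\log n$. We take $x=x_k$ and let $t$ run through the end points of the cells. The deviation there is at most $An\rho_kB_v\log n$.

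Within one cell, $\tilde U_{b,v}$ varies by at most $2B_v(2+x_k)$, by the proof of $(ii)$. Its mean varies by at most $2B_v$. Finally, Lemma \ref{lem-ranks}$(a)$ and (\ref{mgf}) show that $|\bE\tilde U_{b,v}-\mu_{b,v}|\lesssim\|v\|\log n$. Since $1\leq x_k\lesssim n\rho_k$, these three corrections are within the stated bound.

$(iv)$ By Lemma \ref{lem-smallball}, each individual qualifies with probability at least $c_2\Fbar(t_1)$. By Hoeffding's inequality, $(iv)$ fails with probability at most $e^{-cn}$.

$(v)$ By (A2) and (A3), $K^{-2}\|v\|^2\leq\mathrm{Var}(v'X)\leq K^2\|v\|^2$. Apply Bernstein's inequality to the sub-exponential variables $v'X_i/\|v\|$ and to their squares. It shows that $\|v\|_n^2$ is within a factor $2$ of $\mathrm{Var}(v'X)$, except with probability $4e^{-cn}$.

For admissible $k$ we have $x_k\leq A_1c_1n$. So $e^{-cn}\leq e^{-x_k}$ if $c_1$ is small enough, which completes the proof. \hfill$\Box$

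\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Balakrishnan, S., Wainwright, M.J. and Yu, B. (2017). Statistical guarantees for the EM algorithm: from population to sample-based analysis. {\it Ann. Statist.} 45, 77--120.
\item Beirlant, J., Worms, J. and Worms, R. (2018). Estimation of the extreme value index in a censorship framework: asymptotic and finite sample behaviour. arXiv:1804.06583.
\item Buckley, J. and James, I. (1979). Linear regression with censored data. {\it Biometrika} 66, 429--436.
\item Currie, I.D. (1996). A note on Buckley--James estimators for censored data. {\it Biometrika} 83, 912--915.
\item Huang, J., Ma, S. and Xie, H. (2006). Regularized estimation in the accelerated failure time model with high-dimensional covariates. {\it Biometrics} 62, 813--820.
\item James, I.R. and Smith, P.J. (1984). Consistency results for linear regression with censored data. {\it Ann. Statist.} 12, 590--600.
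\item Jin, Z., Lin, D.Y. and Ying, Z. (2006). On least-squares regression with censored data. {\it Biometrika} 93, 147--161.
\item Johnson, B.A. (2009). On lasso for censored data. {\it Electron. J. Stat.} 3, 485--506.
\item Johnson, B.A., Lin, D.Y. and Zeng, D. (2008). Penalized estimating functions and variable selection in semiparametric regression models. {\it J. Amer. Statist. Assoc.} 103, 672--680.
\item Kong, F. and Yu, Q. (2007). Asymptotic distributions of the Buckley--James estimator under nonstandard conditions. {\it Statist. Sinica} 17, 341--360.
\item Lai, T.L. and Ying, Z. (1991). Large sample theory of a modified Buckley--James estimator for regression analysis with censored data. {\it Ann. Statist.} 19, 1370--1402.
\item Li, Y., Dicker, L. and Zhao, S.D. (2014). The Dantzig selector for censored linear regression models. {\it Statist. Sinica} 24, 251--268.
\item Loh, P.-L. and Wainwright, M.J. (2015). Regularized M-estimators with nonconvexity: statistical and algorithmic theory for local optima. {\it J. Mach. Learn. Res.} 16, 559--616.
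\item McDiarmid, C. (1989). On the method of bounded differences. In {\it Surveys in Combinatorics}, Cambridge University Press, 148--188.
\item Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey. {\it S\'eminaire d'Analyse Fonctionnelle 1980--1981}, \'Ecole Polytechnique, expos\'e 5.
\item Raskutti, G., Wainwright, M.J. and Yu, B. (2011). Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. {\it IEEE Trans. Inform. Theory} 57, 6976--6994.
\item Ritov, Y. (1990). Estimation in a linear regression model with censored data. {\it Ann. Statist.} 18, 303--328.
\item Soret, P., Avalos, M., Wittkop, L., Commenges, D. and Thi\'ebaut, R. (2018). Lasso regularization for left-censored Gaussian outcome and high-dimensional predictors. {\it BMC Med. Res. Methodol.} 18, 159.
\item Suder, P.M. and Molstad, A.J. (2022). Scalable algorithms for semiparametric accelerated failure time models in high dimensions. {\it Stat. Med.} 41, 933--949.
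\item Wang, S., Nan, B., Zhu, J. and Beer, D.G. (2008). Doubly penalized Buckley--James method for survival data with high-dimensional covariates. {\it Biometrics} 64, 132--140.
\item Wang, Z. and Wang, C.Y. (2010). Buckley--James boosting for survival analysis with high-dimensional biomarker data. {\it Stat. Appl. Genet. Mol. Biol.} 9, Article 24.
\item Worms, J. and Worms, R. (2014). New estimators of the extreme value index under random right censoring, for heavy-tailed distributions. {\it Extremes} 17, 337--358.
\end{list}}

\end{document}
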